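\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of semiclassical band splitting]
{A short proof of semiclassical band splitting in the infinite Chern band model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Guo's theorem on the exponentially small splitting and the Dirac point of the first two bands of the infinite Chern band model. We apply Green's formula, on a single cell, to Bloch eigenfunctions with two different quasimomenta. The boundary terms are computed from one Gaussian beam and one weighted estimate, whose weight is an explicit function of one variable. The resulting error is relative rather than additive, so the same formula gives the slope of the cone and shows that the bands touch nowhere else.
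\end{abstract}
\maketitle

\section{Introduction}

The \emph{infinite Chern band model} of Tan--Devakul \cite{TaDe24} describes an electron in a band of constant Berry curvature $B$, subject to a periodic potential. Guo--Zworski \cite{GuZw26} justified the effective Hamiltonian of the model. For $B$ an odd multiple of $\pi$, they proved that its first two bands touch at $k_0=(\frac12,\frac12)$, and that they do so conically when the potential is weak. For a strong potential, of size $h^{-2}$, the rescaled Bloch Hamiltonian on $L^2(\mathbb R^2/2\pi\mathbb Z^2)$ is
\begin{equation}\label{eq:H}
\begin{gathered}
H(k)=h^2(D_{x_1}-k_1)^2+h^2(D_{x_2}-k_2)^2+\cos\bigl(x_1+B(D_{x_2}-k_2)\bigr)+\cos x_2,\\
D=\tfrac1i\partial,\qquad B\in(2\mathbb Z+1)\pi,\qquad k\in\mathbb R^2/\mathbb Z^2 .
\end{gathered}
\end{equation}
Guo \cite{Gu26} determined the splitting of its two lowest eigenvalues as $h\to0$. We give a simpler proof of that result, with a sharper remainder. Put
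\[
S:=\int_0^\pi\sqrt{\sqrt2-\sqrt{1+\cos^2t}}\,\mathrm dt,\qquad
\Omega(k):=\sqrt{\cos^2(\pi k_1)+\cos^2(\pi k_2)}.
\]

\begin{theo*}
Denote by $E_1(k)\le E_2(k)\le\cdots$ the eigenvalues of $H(k)$, repeated according to multiplicity. Then $E_1(k_0)=E_2(k_0)=:E_D(h)$, and there is a constant $C>0$ such that, uniformly in $k$ as $h\to0$,
\begin{equation}\label{eq:main}
E_{1,2}(k)=E_D(h)\mp\tfrac12Ch^{\frac12}e^{-S/h}\,\Omega(k)\bigl(1+\mathcal O(h)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:split}
E_2(k)-E_1(k)=Ch^{\frac12}e^{-S/h}\,\Omega(k)+\mathcal O(h^{\frac32}e^{-S/h}).
\end{equation}
For each sufficiently small $h$ the two bands meet only at $k_0$, and as $\kappa\to0$,
\begin{equation}\label{eq:cone}
\begin{gathered}
E_{1,2}(k_0+\kappa)=E_D(h)\mp\alpha(h)|\kappa|+\mathcal O_h(|\kappa|^2),\\
\alpha(h)=\tfrac12C\pi h^{\frac12}e^{-S/h}\bigl(1+\mathcal O(h)\bigr)>0 .
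\end{gathered}
\end{equation}
\end{theo*}

Statements \eqref{eq:split} and \eqref{eq:cone} form the main theorem of \cite{Gu26}. The relative error in \eqref{eq:main} also rules out further touching points within distance $\mathcal O(h)$ of $k_0$, which \eqref{eq:split} alone would allow. The constant $C$ is given in \eqref{eq:C}.

The proof in \cite{Gu26} follows the multiple-well method of Helffer--Sj\"ostrand \cite{HeSj84} and Outassourt \cite{Ou87}; see also \cite{KlRo20} for operators on bundles with a scalar leading potential. It builds an interaction matrix from one-well Dirichlet eigenfunctions and compares these with WKB solutions whose phase is the Agmon distance. This requires the unstable manifold theorem and a study of the minimal geodesics, focal points and curvature of the Agmon metric. The slope of the cone needs a further flux computation.

Two observations remove these steps. First, an exact reference energy is already available, namely the double eigenvalue $E_D(h)$. Green's formula for an eigenfunction at $k$ and an eigenfunction at $k_0$ expresses $E_j(k)-E_D(h)$ as a flux through the boundary of one cell. It is enough to know the eigenfunctions there with relative error $\mathcal O(h)$, and the fluxes through opposite sides combine into an exact factor that vanishes at $k_0$. Thus no Dirichlet problems are needed.

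Second, the two pairs of sides can be treated one at a time, and a symmetry exchanges them. For one pair, a weight that depends only on the normal coordinate is sufficient. With that weight the quasimode has to be accurate only near a straight segment, where it is found from ordinary differential equations. The Agmon metric and the two-dimensional eikonal equation do not appear.

The individual tools are known. Flux formulas for splittings go back to Herring \cite{He62} and Landau--Lifshitz \cite[\S50]{LaLi77}. Tunneling in a Gaussian tube governed by a Riccati equation was used by Banks--Bender--Wu \cite{BBW73}, and is the analogue of the Gaussian beam construction \cite{Ra76}. The logarithmic correction to the weight comes from \cite{HeSj84}, see \cite[Chapter~6]{DiSj99}, and the bound on the third eigenvalue is the localization argument of Simon \cite{Si83}. From \cite{Gu26} we take the idea of passing to a $2\times2$ matrix potential and the symmetry argument for the isotropy of the cone. The degeneracy at $k_0$ comes from anticommuting symmetries, as in \cite[\S4.1]{GuZw26}. No result of these papers is assumed below: we use only textbook facts on differential equations and spectral theory.

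Section~\ref{s:prelim} contains the weighted estimate and the quasimode. In Section~\ref{s:bands} we use them to approximate the Bloch eigenfunctions, and then apply Green's formula. The appendix matches $C$ with the constant in \cite{Gu26}.

\section{Semiclassical preliminaries}\label{s:prelim}

Write $z=(x,y)\in\mathbb R^2$, and let
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
V:=\sqrt2-\sigma_1\cos x-\sigma_3\cos y .
\]
The operator $P:=-h^2\Delta+V$ acts on functions with values in column vectors, and hence on functions $\Psi$ with values in $2\times2$ matrices. For $k\in[0,1]^2$, the operators
\[
\tau_1\Psi(x,y):=e^{-i\pi k_1}\sigma_3\Psi(x-\pi,y)\sigma_3,\qquad
\tau_2\Psi(x,y):=e^{-i\pi k_2}\sigma_1\Psi(x,y-\pi)\sigma_1
\]
commute with each other and with $P$. With $Q:=[-\frac\pi2,\frac\pi2]^2$, set
\[
\mathscr H_k:=\{\Psi\in L^2_{\rm loc}(\mathbb R^2;\mathbb C^{2\times2}):\tau_1\Psi=\tau_2\Psi=\Psi\},\qquad
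\langle\Psi,\Phi\rangle:=\int_Q\tr(\Psi\Phi^*)\,\mathrm dz,
\]
and let $P_k$ be $P$ with domain $\mathscr H_k\cap H^2_{\rm loc}$. We use this pairing also when $\Psi\in\mathscr H_k$ and $\Phi\in\mathscr H_{k'}$ with $k\ne k'$. If $\mathbf e_1,\mathbf e_2$ is the standard basis of $\mathbb R^2$, then
\begin{equation}\label{eq:phase}
\tr(\Psi\Phi^*)(z+\pi\mathbf e_j)=e^{-i\pi(k_j-k_j')}\tr(\Psi\Phi^*)(z),
\end{equation}
and the same holds with $\Psi$ or $\Phi$ replaced by a derivative. In particular, integration by parts within one space $\mathscr H_k$ produces no boundary terms. Throughout, $h$ is small, $\|\cdot\|$ is the norm of $L^2(Q)$, and implicit constants do not depend on $h$ or $k$.

Define
\[
\rho(x):=\sqrt{1+\cos^2x},\qquad p(x):=\frac{\sin x}{\sqrt{\sqrt2+\rho(x)}},\qquad \nu:=p'(0)=2^{-3/4},
\]
so that $p^2=\sqrt2-\rho$. The lower eigenvalue of $V$ is $\sqrt2-\sqrt{\cos^2x+\cos^2y}$, whence
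\begin{equation}\label{eq:Vlower}
V\ge p(x)^2,\qquad V\ge\nu^2(\sin^2x+\sin^2y).
\end{equation}
Our phase and our weight are
\[
F(x):=\int_0^xp(t)\,\mathrm dt,\qquad d(x):=F(\dist(x,\pi\mathbb Z)).
\]
The function $F$ is even and increases on $[0,\pi]$. The function $d$ is $\pi$-periodic and Lipschitz, $|d'|=|p|$ almost everywhere, and $d(\frac\pi2)=F(\frac\pi2)=S/2$.

\subsection{An Agmon estimate in one variable}

\begin{prop}\label{p:agmon}
There is an integer $M\geq1$ such that, for $\lambda\in[0,2h]$ and smooth $w\in\mathscr H_k$,
\[
\sup_{\mathbb R^2}e^{d/h}\bigl(|w|+|h\nabla w|\bigr)\lesssim
h^{-M-2}\Bigl(\sup_{\mathbb R^2}e^{d/h}|(P-\lambda)w|+\|w\|\Bigr).
\]
\end{prop}

\begin{proof}
1. Both $d$ and $p^2$ vanish only on $\pi\mathbb Z$, and exactly to second order. So we can choose $M$ with $6d\le Mp^2$. Put
\[
\varphi:=d-Mh\log(M+d/h),\qquad\theta:=\frac d{d+Mh}.
\]
Then $h^Me^{d/h}\lesssim e^{\varphi/h}\le e^{d/h}$ and $\varphi'=\theta d'$, so $p^2-(\varphi')^2\ge(1-\theta)p^2\ge6h\theta$. By \eqref{eq:Vlower},
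\[
V-(\varphi')^2-\lambda\ge h-3h\mathbf 1_{\{d<Mh\}} .
\]
Let $f:=(P-\lambda)w$ and $v:=e^{\varphi/h}w$, and note that $|v|\le e^M|w|$ where $d<Mh$. Integration by parts gives
\[
\begin{split}
\operatorname{Re}\langle e^{\varphi/h}f,v\rangle
&=\|h\nabla v\|^2+\langle(V-(\varphi')^2-\lambda)v,v\rangle\\
&\ge h\|v\|^2-3he^M\|w\|\|v\| .
\end{split}
\]
Hence $\|v\|\le h^{-1}\|e^{d/h}f\|+3e^M\|w\|$, and therefore
\begin{equation}\label{eq:L2}
\|e^{d/h}w\|\lesssim h^{-M-1}\bigl(\|e^{d/h}f\|+\|w\|\bigr).
\end{equation}

2. Rescaling the disc $B(z,h)$ to the unit disc turns $P-\lambda$ into $-\Delta$ plus a uniformly bounded potential. The interior $H^2$ estimate, Sobolev embedding and the gradient estimate for Poisson's equation \cite[Theorems 8.8 and 3.9]{GiTr01} give
\[
|w(z)|+|h\nabla w(z)|\lesssim h^{-1}\|w\|_{L^2(B(z,h))}+\sup_{B(z,h)}|f| .
\]
Since $d/h$ varies by $\mathcal O(1)$ on $B(z,h)$ and $e^{d/h}|w|$ is periodic, the claim follows from \eqref{eq:L2}.
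\end{proof}

\subsection{WKB construction along a segment}

Let $I:=(-\pi,\pi)$. All functions in this subsection are real.

\begin{lemm}\label{l:ode}
There are positive even functions $r,A\in C^\infty(I)$ with $r(0)=\nu$, $A(0)=1$ and
\begin{equation}\label{eq:riccati}
pr'+r^2=\frac1{2\rho},\qquad 2pA'+(p'+r-2\nu)A=0 .
\end{equation}
If $n\in\mathbb N_0$ and $q\in C^\infty(I)$, with $q(0)=0$ in the case $n=0$, then there is $f\in C^\infty(I)$ with
\[
T_nf:=2pf'+\bigl(p'+(2n+1)r-2\nu\bigr)f=q .
\]
\end{lemm}

\begin{proof}
The only singular point in $I$ of the linear equation $p(pY')'=Y/(2\rho)$ is $0$. It is a regular singular point with exponents $\pm1$, because $1/(2\rho(0))=\nu^2$. By Frobenius' method the larger exponent gives a unique analytic solution $Y=x+\mathcal O(x^2)$ on $I$, and uniqueness makes it odd. The functions $Y$ and $Z:=pY'$ are positive for small $x>0$. As $Y'=Z/p$ and $Z'=Y/(2\rho p)$, they remain positive on $(0,\pi)$. Now take
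\[
r:=\frac{pY'}Y,\qquad A:=\exp\int_0^x\frac{2\nu-p'-r}{2p},\qquad
f:=\frac A{Y^n}\int_0^x\frac{Y^nq}{2pA}.
\]
Both integrands are smooth, and the last integral is $\mathcal O(|x|^n)$, so $f$ is smooth. The equations follow by differentiation.
\end{proof}

Let $\xi(x)$ be the unit column vector in the direction of $(1+\rho,\cos x)$. It is smooth and even, and
\begin{equation}\label{eq:xi}
V(x,0)\xi=p^2\xi,\qquad \xi\cdot\sigma_3\xi=1/\rho,\qquad \xi\cdot\xi'=0 .
\end{equation}
Put $g(x,s):=e^{-r(x)s^2/2}$, and let $\mathcal A$ be the space of finite sums of functions $f(x)s^ng(x,s)$ with $f\in C^\infty(I)$ and $n\in\mathbb N_0$. Fix $\chi\in C_c^\infty(I\times(-\frac\pi2,\frac\pi2))$ equal to $1$ near the segment $[-\frac\pi2,\frac\pi2]\times\{0\}$.

\begin{prop}\label{p:beam}
Let $a_0:=Ag\xi$. For each $N\ge1$ there are $a_1,\dots,a_N\in\mathcal A^2$ and $\lambda_h=2\nu h+\mathcal O(h^2)$ such that
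\begin{equation}\label{eq:u}
u(x,y):=\Bigl(\frac\nu{\pi h}\Bigr)^{\frac12}\chi(x,y)\,e^{-F(x)/h}\sum_{j=0}^Nh^ja_j(x,y/\sqrt h)
\end{equation}
satisfies
\begin{equation}\label{eq:ubounds}
|(P-\lambda_h)u|\lesssim h^Ne^{-d/h},\qquad |u|\lesssim h^{-\frac12}e^{-d/h},\qquad \|u\|^2=1+\mathcal O(h).
\end{equation}
\end{prop}

\begin{proof}
1. In the variables $x$ and $s=y/\sqrt h$,
\[
L:=e^{F/h}Pe^{-F/h}=L_0+h(2p\partial_x+p'-\partial_s^2)-h^2\partial_x^2+\sigma_3\bigl(1-\cos(\sqrt hs)\bigr),
\]
where $L_0:=V(x,0)-p^2$ vanishes on $\xi$ and equals $2\rho$ on $\xi^\perp$. Expanding the cosine gives a formal series $L=\sum h^jL_j$ whose coefficients preserve $\mathcal A^2$. For $b\in\mathcal A$, \eqref{eq:xi} gives
\[
Tb:=\xi\cdot(L_1-2\nu)(b\xi)=\Bigl(2p\partial_x+p'-2\nu-\partial_s^2+\frac{s^2}{2\rho}\Bigr)b ,
\]
and the Riccati equation in \eqref{eq:riccati} yields
\[
T(fs^ng)=\bigl((T_nf)s^n-n(n-1)fs^{n-2}\bigr)g .
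\]
Thus $T(Ag)=0$. By Lemma~\ref{l:ode} and induction on the degree in $s$,
\begin{equation}\label{eq:range}
\mathcal A=T\mathcal A+\mathbb R\,Ag .
\end{equation}

2. Suppose that $a=a_0+\mathcal O(h)$ and $\lambda=2\nu h+\mathcal O(h^2)$ are polynomials in $h$, with coefficients in $\mathcal A^2$ and $\mathbb R$, such that formally
\[
(L-\lambda)a=h^jq+\mathcal O(h^{j+1}).
\]
For $j=1$ this holds with $a=a_0$ and $\lambda=2\nu h$, and then $\xi\cdot q=0$. By \eqref{eq:range} there are $b\in\mathcal A$ and $\beta\in\mathbb R$, both taken to be zero if $j=1$, such that
\[
\tilde q:=q+(L_1-2\nu)(b\xi)-\beta a_0
\]
is orthogonal to $\xi$. Replacing $a$ by $a+h^{j-1}b\xi-h^j\tilde q/(2\rho)$ and $\lambda$ by $\lambda+h^j\beta$ removes the term of order $h^j$. We do this for $j=1,\dots,N$, and obtain $a=\sum_{j=0}^Nh^ja_j$ and $\lambda_h$.

3. The Taylor remainder of the cosine is at most $(hs^2)^{N+1}$ for all $s$, and $g$ absorbs powers of $s$. Hence $(L-\lambda_h)a=\mathcal O(h^{N+1})$, uniformly in $s\in\mathbb R$ and locally uniformly in $x\in I$. We have $F\ge d$ on $I$, and $F+\frac12ry^2-d$ vanishes only on $[-\frac\pi2,\frac\pi2]\times\{0\}$. It is therefore bounded below by a positive constant on $\supp\nabla\chi$, so the terms containing derivatives of $\chi$ are $\mathcal O(h^\infty)e^{-d/h}$. This proves the first two bounds in \eqref{eq:ubounds}. Finally, $F=\frac12\nu x^2+\mathcal O(x^4)$, so integration in $y$ and Laplace's method give
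\[
\|u\|^2=\frac\nu{\sqrt{\pi h}}\int_{-\pi/2}^{\pi/2}e^{-2F/h}\bigl(A^2r^{-\frac12}+\mathcal O(h)\bigr)\,\mathrm dx=1+\mathcal O(h).\qedhere
\]
\end{proof}

\section{Asymptotics of the lowest bands}\label{s:bands}

\subsection{Reduction and symmetries}

\begin{prop}\label{p:reduction}
The operator $H(k)+\sqrt2$ is unitarily equivalent to $P_k$.
\end{prop}

\begin{proof}
For $m,n\in\mathbb Z$ let $e_{m,n}:=(2\pi)^{-1}e^{im(x_1-Bk_2)+inx_2}$. Since $e^{\pm iBn}=(-1)^n$,
\[
\begin{split}
H(k)e_{m,n}=h^2|(m,n)-k|^2e_{m,n}&+\tfrac12(-1)^n(e_{m+1,n}+e_{m-1,n})\\
&+\tfrac12(e_{m,n+1}+e_{m,n-1}).
\end{split}
\]
Because $\sigma_1\sigma_3^n=(-1)^n\sigma_3^n\sigma_1$, the operator $P-\sqrt2$ acts by the same formula on
\[
f_{m,n}:=\frac{(-1)^{m+n}}{\pi\sqrt2}\,e^{i(m-k_1)x+i(n-k_2)y}\,\sigma_3^n\sigma_1^m .
\]
These functions form an orthonormal basis of $\mathscr H_k$. Indeed, the four matrices $\sigma_3^n\sigma_1^m$ with $m,n\in\{0,1\}$ are an orthogonal basis of $\mathbb C^{2\times2}$. The condition $\Psi\in\mathscr H_k$ says that the corresponding component of $e^{ik\cdot z}\Psi$ is multiplied by $(-1)^m$ and $(-1)^n$ under translation by $\pi$ in $x$ and $y$, and we expand each component in a Fourier series. The required unitary map is $e_{m,n}\mapsto f_{m,n}$.
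\end{proof}

Let $W:=(\sigma_1+\sigma_3)/\sqrt2$, so that $W^2=1$, $W\sigma_3W=\sigma_1$ and $W\xi(0)=\xi(0)$. The maps
\[
R_1\Psi:=\Psi(-x,y)\sigma_1,\qquad R_2\Psi:=\Psi(x,-y)\sigma_3,\qquad \Theta\Psi:=W\Psi(y,x)W
\]
commute with $P$. They send $\mathscr H_k$ unitarily onto $\mathscr H_{(1-k_1,k_2)}$, $\mathscr H_{(k_1,1-k_2)}$ and $\mathscr H_{(k_2,k_1)}$, respectively. Hence
\begin{equation}\label{eq:sym}
E_j(k_1,k_2)=E_j(1-k_1,k_2)=E_j(k_2,k_1).
\end{equation}
On $\mathscr H_{k_0}$, the maps $R_1$ and $R_2$ are anticommuting unitary symmetries, so no eigenspace of $P_{k_0}$ is one-dimensional. In particular $E_1(k_0)=E_2(k_0)=E_D(h)$.

\subsection{The first two bands and their eigenfunctions}

\begin{lemm}\label{l:gap}
We have $E_3(k)+\sqrt2\ge3\nu h-\mathcal O(h^2)$.
\end{lemm}

\begin{proof}
The matrix $V(0)$ has eigenvalues $0$ and $2\sqrt2$, and $V\ge V(0)-\frac12|z|^2$. A convex combination of this bound and the second bound in \eqref{eq:Vlower} gives, for a small fixed $\epsilon>0$,
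\[
V\ge V_\epsilon:=(\tfrac34\nu)^2|z|^2+\epsilon V(0)\qquad\text{for }|z|\le\epsilon .
\]
For small $h$, the harmonic oscillator $-h^2\Delta+V_\epsilon$ on $L^2(\mathbb R^2;\mathbb C^{2\times2})$ has two ground states, one for each column, and its next eigenvalue is $3\nu h$.

Take smooth $\pi\mathbb Z^2$-periodic functions with $\chi_0^2+\chi_1^2=1$, such that $\chi_0=1$ near $0$ and $\chi_0|_Q$ is supported in $\{|z|<\epsilon\}$. On $\supp\chi_1$ the potential is bounded below by a positive constant. So if $\Psi\in\mathscr H_k\cap H^2_{\rm loc}$ and $\chi_0\Psi|_Q$ is orthogonal to the two ground states, then
\[
\begin{split}
\langle P\Psi,\Psi\rangle&=\sum_{j=0,1}\Bigl(\langle P\chi_j\Psi,\chi_j\Psi\rangle-h^2\bigl\||\nabla\chi_j|\Psi\bigr\|^2\Bigr)\\
&\ge\bigl(3\nu h-\mathcal O(h^2)\bigr)\|\Psi\|^2 .
\end{split}
\]
The min--max principle finishes the proof.
\end{proof}

Take $u$ and $\lambda_h$ from Proposition~\ref{p:beam} with $N=M+5$. For a row vector $c\in\mathbb C^2$ the product $uc$ is matrix valued, and we define
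\[
U_{k,c}:=\sum_{m,n\in\mathbb Z}\tau_1^m\tau_2^n(uc)\in\mathscr H_k,\qquad
\Psi_{k,c}:=\mathbf 1_{[\lambda_h-h^2,\lambda_h+h^2]}(P_k)\,U_{k,c}.
\]
The sum is locally finite. In what follows, $c$ and $c'$ range over bounded sets.

\begin{prop}\label{p:eigen}
We have $E_2(k)<E_3(k)$, and $c\mapsto\Psi_{k,c}$ is a linear isomorphism onto the spectral subspace $\mathcal F_k$ of the first two eigenvalues of $P_k$. For all $k,k'\in[0,1]^2$,
\begin{gather}
\langle\Psi_{k,c},\Psi_{k',c'}\rangle=c\,(c')^*+\mathcal O(h),\label{eq:gram}\\
|\Psi_{k,c}-U_{k,c}|+|h\nabla(\Psi_{k,c}-U_{k,c})|\lesssim he^{-d/h}.\label{eq:point}
\end{gather}
\end{prop}

\begin{proof}
1. Since $d$ is periodic, the two pointwise bounds in \eqref{eq:ubounds} hold for $U_{k,c}$. By the spectral theorem, $w:=\Psi_{k,c}-U_{k,c}$ satisfies $\|w\|\lesssim h^{N-2}$. On $Q$ we have $U_{k,c}=uc+\mathcal O(h^{-1/2}e^{-S/2h})$, so \eqref{eq:gram} follows from $\|u\|^2=1+\mathcal O(h)$. In particular $P_k$ has at least two eigenvalues within $h^2$ of $\lambda_h$. By Lemma~\ref{l:gap} these are the first two, and the third is larger.

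2. By linearity and \eqref{eq:gram}, it is enough to prove \eqref{eq:point} when $\Psi_{k,c}$ is a normalized eigenfunction. Its eigenvalue $\lambda$ satisfies
\[
|\lambda-\lambda_h|=\|(P-\lambda_h)\Psi_{k,c}\|\le\|(P-\lambda_h)U_{k,c}\|\lesssim h^N,
\]
and $\lambda\in[0,2h]$ because $0<\nu<1$. Therefore
\[
|(P-\lambda)w|=|(P-\lambda)U_{k,c}|\lesssim h^{N-\frac12}e^{-d/h}.
\]
Proposition~\ref{p:agmon} bounds the left side of \eqref{eq:point} by a multiple of $h^{N-M-4}e^{-d/h}=he^{-d/h}$.
\end{proof}

\subsection{The effective matrix from Green's formula}

With $r$ and $A$ from Lemma~\ref{l:ode}, put
\begin{equation}\label{eq:C}
C:=\frac{8\nu\,p(\frac\pi2)A(\frac\pi2)^2}{\sqrt{\pi r(\frac\pi2)}}>0,\qquad t_h:=\tfrac14Ch^{\frac12}e^{-S/h}.
\end{equation}

\begin{prop}\label{p:green}
Let $k=k_0+\kappa\in[0,1]^2$, $\Psi=\Psi_{k,c}$ and $\Phi=\Psi_{k_0,c'}$. Then
\[
\langle P\Psi,\Phi\rangle-\langle\Psi,P\Phi\rangle=2t_h\,c\,K(\kappa)\,(c')^*+\mathcal O(ht_h|\kappa|),
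\]
where $K(\kappa):=\sigma_3\sin\pi\kappa_1+\sigma_1\sin\pi\kappa_2$.
\end{prop}

\begin{proof}
1. By Green's formula the left side is a sum of fluxes through the four sides of $Q$. The right side of $Q$ contributes
\[
J(\Psi,\Phi):=h^2\int_{-\pi/2}^{\pi/2}\tr\bigl(\Psi\,\partial_x\Phi^*-(\partial_x\Psi)\Phi^*\bigr)(\tfrac\pi2,y)\,\mathrm dy,
\]
and the top contributes $J(\Theta\Psi,\Theta\Phi)$. Using \eqref{eq:phase} for the opposite sides, we obtain the exact identity
\begin{equation}\label{eq:green}
\langle P\Psi,\Phi\rangle-\langle\Psi,P\Phi\rangle
=(1-e^{i\pi\kappa_1})J(\Psi,\Phi)+(1-e^{i\pi\kappa_2})J(\Theta\Psi,\Theta\Phi).
\end{equation}

2. Let $p_*,r_*,A_*,\xi_*$ be the values of $p,r,A,\xi$ at $\frac\pi2$. Then $\sigma_3\xi_*=\xi_*$. The Gaussian
\[
G(y):=\Bigl(\frac\nu{\pi h}\Bigr)^{\frac12}A_*e^{-S/2h}e^{-r_*y^2/2h}
\quad\text{satisfies}\quad 2hp_*\|G\|_{L^2(\mathbb R)}^2=t_h .
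\]
We write $\simeq$ for equality up to an error of norm $\mathcal O(h\|G\|_{L^2(\mathbb R)})=\mathcal O(h^{3/4}e^{-S/2h})$ in $L^2(-\frac\pi2,\frac\pi2)$. Since $F$ and $a_0$ are even in $x$, \eqref{eq:u} gives
\[
u(\pm\tfrac\pi2,\cdot)\simeq G\xi_*,\qquad h\partial_xu(\pm\tfrac\pi2,\cdot)\simeq\mp p_*G\xi_* .
\]
Near the right side of $Q$ we have $U_{k,c}=uc+\tau_1(uc)$. By \eqref{eq:point}, on that side,
\[
\Psi\simeq G\xi_*\,c(1+\omega\sigma_3),\qquad
h\partial_x\Psi\simeq-p_*G\xi_*\,c(1-\omega\sigma_3),\qquad\omega:=e^{-i\pi k_1}.
\]
The same formulas hold for $\Phi$, with $c'$ and $-i$ in place of $c$ and $\omega$. As
\[
(1-\omega\sigma_3)(1+i\sigma_3)-(1+\omega\sigma_3)(1-i\sigma_3)=2(i-\omega)\sigma_3
\]
and $\omega=-ie^{-i\pi\kappa_1}$, we find
\begin{equation}\label{eq:J}
J(\Psi,\Phi)=i(1+e^{-i\pi\kappa_1})\,t_h\,c\,\sigma_3(c')^*+\mathcal O(ht_h).
\end{equation}

3. The map $\Theta$ sends $\mathcal F_k$ unitarily onto $\mathcal F_{(k_2,k_1)}$, so $\Theta\Psi=\Psi_{(k_2,k_1),\hat c}$ with $\hat c$ bounded. By \eqref{eq:u} and \eqref{eq:point}, for any $k$ and $c$,
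\[
\Psi_{k,c}(0)=\Bigl(\frac\nu{\pi h}\Bigr)^{\frac12}\bigl(\xi(0)c+\mathcal O(h)\bigr).
\]
Since $\Theta\Psi(0)=W\Psi(0)W$ and $W\xi(0)=\xi(0)$, it follows that $\hat c=cW+\mathcal O(h)$. The same applies to $\Phi$. Now \eqref{eq:J} and $W\sigma_3W=\sigma_1$ give
\[
J(\Theta\Psi,\Theta\Phi)=i(1+e^{-i\pi\kappa_2})\,t_h\,c\,\sigma_1(c')^*+\mathcal O(ht_h).
\]
Insert both fluxes into \eqref{eq:green}, and use $|1-e^{i\pi\kappa_j}|\le\pi|\kappa|$ and
\[
i(1-e^{i\pi\kappa_j})(1+e^{-i\pi\kappa_j})=2\sin\pi\kappa_j .\qedhere
\]
\end{proof}

\subsection{The splitting and the Dirac point}

\begin{proof}[Proof of the Theorem]
1. Let $k=k_0+\kappa\in[0,1]^2$. The matrix $K(\kappa)$ has eigenvalues $\pm\Omega(k)$, and $\Omega(k)\ge2|\kappa|$. Choose orthonormal eigenfunctions $\Psi_{k,c_1},\Psi_{k,c_2}$ for the first two eigenvalues of $P_k$. By \eqref{eq:gram}, the matrix $X$ with rows $c_1,c_2$ satisfies $XX^*=1+\mathcal O(h)$, so $X=X_0+\mathcal O(h)$ with $X_0$ unitary.

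Apply Proposition~\ref{p:green} with $c=c_i$ and $c'=c_j$. Since $P=E_D+\sqrt2$ on all of $\mathcal F_{k_0}$, the left side is $(E_i(k)-E_D)\langle\Psi_{k,c_i},\Psi_{k_0,c_j}\rangle$. By \eqref{eq:gram}, the four identities read
\[
\diag\bigl(E_1(k)-E_D,E_2(k)-E_D\bigr)\bigl(1+\mathcal O(h)\bigr)=2t_hXK(\kappa)X^*+\mathcal O(ht_h|\kappa|).
\]
Inverting the matrix $1+\mathcal O(h)$, we get
\[
\diag\bigl(E_1(k)-E_D,E_2(k)-E_D\bigr)=2t_hX_0K(\kappa)X_0^*+\mathcal O\bigl(ht_h\Omega(k)\bigr).
\]
The ordered eigenvalues of two Hermitian matrices differ by at most the norm of their difference. This proves \eqref{eq:main}, and with it \eqref{eq:split}. Since $\Omega$ vanishes only at $k_0$, the bands meet nowhere else.

2. Fix a small $h$. The family $H(k)$ is analytic with a fixed domain, and $E_D$ has multiplicity exactly two. So near $k_0$ the Riesz projector of the first two eigenvalues is smooth in $k$. In a smooth orthonormal frame of its range, $H(k_0+\kappa)$ is a Hermitian $2\times2$ matrix $E_D+\kappa_1K_1+\kappa_2K_2+\mathcal O_h(|\kappa|^2)$. Consequently
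\[
E_{1,2}(k_0+\kappa)=E_D+\ell(\kappa)\mp\sqrt{q(\kappa)}+\mathcal O_h(|\kappa|^2),
\]
with a linear form $\ell$ and a quadratic form $q\ge0$. By \eqref{eq:sym}, both forms are invariant under $\kappa\mapsto(-\kappa_1,\kappa_2)$ and $\kappa\mapsto(\kappa_2,\kappa_1)$. Hence $\ell=0$ and $q=\alpha(h)^2|\kappa|^2$ for some $\alpha(h)\ge0$. Finally, $\Omega(k_0+\kappa)/|\kappa|\to\pi$ as $\kappa\to0$, so \eqref{eq:main} gives $\alpha(h)=2\pi t_h(1+\mathcal O(h))$. This is \eqref{eq:cone}.
\end{proof}

\section*{Appendix. The value of $C$}

The equations \eqref{eq:riccati} also occur in the appendix of \cite{Gu26}, where they are derived from the eikonal and transport equations in order to evaluate the constant. The amplitude used there is $(\nu/\pi)^{1/2}A$. With this normalization, \eqref{eq:C} coincides with the formula for $C$ obtained there. The numerical values reported in \cite{Gu26}, which play no role in the proof, are $C\approx3.2979$ and $S\approx1.2506$.

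\end{document}
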